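\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Si}{\Sigma}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\Lo}{\mathring{L}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Pb}{\overline{\mathsf P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp Inequalities for Extrinsic GJMS Operators]{Sharp Inequalities for Extrinsic GJMS Operators and $Q$-Curvature}
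\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove conformally invariant sharp Sobolev inequalities of every subcritical integer order on submanifolds of Euclidean space, in all dimensions and codimensions. The operator in each inequality is an extrinsic GJMS operator plus a M\"obius covariant correction of lower order which vanishes on round spheres. At the critical order we prove a Willmore inequality in every even dimension $k$: the total extrinsic $Q$-curvature plus a multiple of $\int|\Lo|^k$ is minimized exactly by round spheres. This energy satisfies a Li--Yau inequality and is comparable to the scale-invariant Sobolev norm of the second fundamental form. The corrections cannot be omitted in general.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The GJMS operators \cite{GJMS} of the round sphere satisfy sharp Sobolev inequalities of all orders \cite{Li,Be}. Case, Graham and Kuo \cite{CGK} attached to a $k$-dimensional submanifold $\Si$ of a conformal manifold extrinsic GJMS operators $P_{2\ell}$ with leading term $(-\D)^\ell$, and for $k$ even an extrinsic $Q$-curvature $Q_k$. The integral of $Q_k$ is a multiple of the Graham--Witten anomaly \cite{GW}, which was studied in \cite{GR} as a higher-dimensional Willmore energy. This paper is about the inequalities that these objects satisfy when the background is Euclidean.

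At the lowest order the answer is known. Write $H$ for the mean curvature vector and $\Lo$ for the trace-free second fundamental form. For surfaces, $Q_2=|H|^2$, and Li and Yau \cite{LY} proved that $\int Q_2\geq 4\pi\mu$ if $\Si$ is closed and has a point of multiplicity $\mu$. For $k\geq 3$ one has $P_2=-\D+\frac{k(k-2)}{4}|H|^2$. Case and Mengesha \cite{CM} recently showed that $P_2$ satisfies the Sobolev inequality with the Euclidean constant on every submanifold. This is a sharp form of the Michael--Simon inequality \cite{MS}, valid in all codimensions; Brendle's sharp $L^1$ inequality \cite{Bre} concerns codimension at most two.

Both statements fail at the next order. By \cite[Theorem 5.2]{CGK}, the constant $Q_4$ of $S^1(1)\times S^{k-1}(R)\subset\R^{k+2}$ tends to
\[
\frac{k^2-16k+12}{8k^3}
\]
as $R\to\infty$. Hence $\int Q_4$ is unbounded below for $k=4$, as was known from \cite{GR}, and $P_4$ is not even nonnegative for $5\leq k\leq 15$. Conformal covariance does not determine the lower order terms, however. So one can ask whether some choice of them restores the sharp inequalities. We show that this is possible at every order.

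\begin{theorem}\label{sobolev}
Let $1\leq \ell<k/2$ and $n>k$, and set $p=\frac{2k}{k-2\ell}$. There is a natural, formally self-adjoint operator $R_{2\ell}$ on $k$-dimensional submanifolds of $\R^n$ with the following properties.
\begin{enumerate}
\item It has order at most $2\ell-2$, vanishes on umbilic submanifolds, and obeys the same transformation law as $P_{2\ell}$ under M\"obius transformations.
\item Set $\cP_{2\ell}=P_{2\ell}+R_{2\ell}$. For every connected immersed $\Si^k\to\R^n$ and every $u\in C_c^\infty(\Si)$,
\begin{equation}\label{main}
\int_\Si u\,\cP_{2\ell}u\;\geq\;
\frac{\Gamma(\frac k2+\ell)}{\Gamma(\frac k2-\ell)}\,|S^k|^{2\ell/k}
\Big(\int_\Si|u|^p\Big)^{2/p}.
\end{equation}
\item Equality holds for $u\neq0$ if and only if $\Si$ is a round sphere and $|u|^{4/(k-2\ell)}$ times the induced metric is a round metric.
\end{enumerate}
\end{theorem}

The constant in \eqref{main} is that of $(-\D)^\ell$ on $\R^k$. No assumption is made on the curvature, topology, embeddedness or completeness of $\Si$. By covariance, the theorem applies equally to submanifolds of spheres and of hyperbolic spaces.

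At the critical order the correction has a simple form. For $k$ even and $\Si$ closed, define the conformal invariant
\[
\cW_\beta(\Si)=\int_\Si\big(Q_k+\beta|\Lo|^k\big).
\]
The integrand has the same transformation law as $Q_k$. On a round sphere, $\cW_\beta=(k-1)!\,|S^k|$.

\begin{theorem}\label{willmore}
Let $k$ be even. There are constants $\beta_0,c>0$, depending only on $k$, so that the following hold for every $\beta\geq\beta_0$, every $n$, and every closed connected immersed $\Si^k\to\R^n$.
\begin{enumerate}
\item If some point of $\R^n$ has $\mu\geq1$ preimages, then
\[
\cW_\beta(\Si)\geq \mu\,(k-1)!\,|S^k|+c\int_\Si\big(|\na^{k/2-1}\Lo|^2+|\Lo|^k\big).
\]
In particular, the minimizers of $\cW_\beta$ are exactly the round spheres, and $\Si$ is embedded if its energy is less than twice the minimum.
\item With $L$ the second fundamental form and $C=C(k,\beta)$,
\[
c\sum_{b=0}^{k/2-1}\int_\Si|\na^bL|^{k/(b+1)}\leq \cW_\beta(\Si)\leq
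C\sum_{b=0}^{k/2-1}\int_\Si|\na^bL|^{k/(b+1)}.
\]
\end{enumerate}
\end{theorem}

Thus $\cW_\beta$ shares with the Willmore energy of surfaces its invariance, its minimizers, its Li--Yau inequality and its coercivity. One consequence of (2) is that a M\"obius transformation can change the Sobolev norm appearing there only by a factor bounded in terms of $k$. For $k=4$, the idea of gaining positivity by adding quartic terms in $\Lo$ appears in work of Bernard, Lan, Martino and Rivi\`ere; see the survey \cite{LMR}. Lan \cite{La} studies the regularity of critical points of scale-invariant curvature energies in all even dimensions. We know of no earlier version of Theorem~\ref{willmore} for $k\geq6$, or of Theorem~\ref{sobolev} for $\ell\geq2$.

The last step of the proof of Theorem~\ref{sobolev} is the second variation argument of Frank and Lieb \cite{FL}. It was applied to GJMS operators on the sphere in \cite{Ca} and to the extrinsic operator $P_2$ in \cite{CM}. The argument requires an inequality between an operator and its double commutator with the coordinate functions. For $\ell\geq2$ this inequality acquires error terms which involve derivatives of both $\Lo$ and $u$ and which have no sign. Our main task is to dominate them by an invariant energy which itself satisfies the commutator inequality.

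There are three ingredients. First, every error term can be expressed through derivatives of finitely many covariant tensors built from $\Lo$ and $u$. These are relatives of Rankin--Cohen brackets \cite{OR}. Second, each such tensor has an invariant energy. We obtain it as a residue of the Knapp--Stein kernel \cite{KS} restricted to $\Si$, following the idea behind the beta functions of \cite{Bry,OS}. Third, on round spheres these energies are integrals of pointwise positive expressions. Spectral positivity alone would not suffice, since $\Lo$ is not assumed to be small.

The results have some limitations. We do not compute $\beta_0$ or the coefficients of $R_{2\ell}$, and the latter may depend on $n$. We construct $R_{2\ell}$ only for conformally flat backgrounds. We also do not claim that $\cP_{2\ell}$ retains the factorization of $P_{2\ell}$ on minimal submanifolds.

In \S\ref{notation} we fix notation and prove two elementary lemmas on natural operators. In \S\ref{background} we collect what is needed from \cite{CGK} and from harmonic analysis on the sphere, and prove the pointwise positivity. The covariant tensors are constructed in \S\ref{tensors} and their energies in \S\ref{energies}. Theorem~\ref{sobolev} is proved in \S\ref{sobolevsection}. Theorem~\ref{willmore} is proved in \S\ref{qsection}, which does not use \S\S\ref{tensors}--\ref{sobolevsection}.

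\section{Notation and Conventions}\label{notation}

Let $\Si^k$, $k\geq2$, be immersed in $\R^n$, with position vector $x$ and induced metric $h$. We write $\na$ for the connections on $T\Si$ and $N\Si$, and $\D=\na^\alpha\na_\alpha$. Also $H=\frac1k\operatorname{tr}L$ and $\Lo=L-Hh$. The curvatures of $T\Si$ and $N\Si$ are quadratic in $L$, and the Codazzi equation gives
\begin{equation}\label{codazzi}
(k-1)\na_\alpha H=\na^\beta\Lo_{\alpha\beta}.
\end{equation}

A \emph{tensor bundle} is a bundle associated to an $O(k)\times O(n-k)$-invariant subspace of a tensor power of $\R^n$. The symbol $S*T$ stands for the image of $S\otimes T$ under an equivariant linear map.

The differential of a M\"obius transformation has the form $e^\omega O$ with $O$ orthogonal. A tensor $F$ has \emph{dimension} $\delta$ if it is transformed by the rule $F\mapsto e^{-\delta\omega}OF$. An operator is \emph{covariant} from dimension $\delta$ to dimension $\delta'$ if it intertwines the two rules. For example, $\Lo$ has dimension $1$, and $P_{2\ell}$ is covariant from dimension $k/2-\ell$ to $k/2+\ell$.

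A \emph{natural operator of weight $j$} between tensor bundles is a sum of operators
\[
F\mapsto H^{\otimes a}*\na^{a_1}\Lo*\cdots*\na^{a_s}\Lo*\na^bF,
\qquad a+\textstyle\sum(a_i+1)+b=j.
\]
It has \emph{degree $\geq m$} if it can be written with $s\geq m$ in every term. By \eqref{codazzi}, natural operators are closed under composition and adjoints, and differentiating $H$ raises the degree.

\begin{lemma}\label{umbilic}
A natural operator which vanishes on every round $k$-sphere has degree $\geq1$.
\end{lemma}
\begin{proof}
Commute derivatives so that only symmetrized derivatives of $F$ occur. These take arbitrary values at a point. On round spheres $\Lo=0$, and $H$ takes every nonzero value. So the part of each coefficient which does not contain $\Lo$ is zero.
\end{proof}

A \emph{word} $w$ is a composition of the two \emph{letters} $F\mapsto\na F$ and $F\mapsto\Lo\otimes F$. Its length is denoted $|w|$. The empty word is the identity.

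\begin{lemma}\label{words}
Let $D$ be a natural operator of weight $j$ and degree $\geq m$.
\begin{enumerate}
\item $D$ is a sum of operators $H^{\otimes a}*w$, where $a+|w|=j$ and $w$ contains at least $m$ letters $\Lo$.
\item If $F$ or $G$ has compact support, then $\int\langle G,DF\rangle$ is a sum of terms
\[
\int H^{\otimes a}*w_1G*w_2F,\qquad a+|w_1|+|w_2|=j.
\]
Here $|w_1|$ and $|w_2|$ differ by at most one, and the two words together contain at least $m$ letters $\Lo$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplication by $\na^b\Lo$ is an iterated commutator of $\na$ with multiplication by $\Lo$. This gives (1).

For (2), cut $w$ in the middle and move the factor $H^{\otimes a}$ to the cut. By \eqref{codazzi}, this changes the operator by one of the same weight and of degree $\geq m$ with fewer factors $H$, to which induction on $a$ applies. Now transfer the outer half of $w$ to $G$ by integration by parts.
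\end{proof}

For an operator $D$, set
\[
D'=-\tfrac12\sum_i[x^i,[x^i,D]].
\]
Let $e_i$ be the $i$-th coordinate vector, viewed as a section of $T\Si\oplus N\Si$. Then
\begin{equation}\label{coordinates}
\na x^i=*\,e_i,\qquad \na e_i=L*e_i.
\end{equation}
Hence $D'$ is natural of weight $j-2$ if $D$ is natural of weight $j$. If $\Si$ lies in the unit sphere, then
\begin{equation}\label{commutator}
\sum_ix^iDx^i=D+D'.
\end{equation}

\section{Background: Operators on the Sphere}\label{background}

The operator $P_{2\ell}$ for $\ell<k/2$ is natural of weight $2\ell$, formally self-adjoint and covariant. For $k$ even, $Q_k$ is a natural scalar of weight $k$ whose integral is M\"obius invariant. See \cite[Theorem 1.1]{CGK} and \cite{GK}. On a round sphere, \cite[Theorem 1.2]{CGK} gives
\begin{equation}\label{factor}
P_{2\ell}=\prod_{j=1}^\ell(-\D+c_j|H|^2),\quad c_j=(\tfrac k2+j-1)(\tfrac k2-j),\qquad Q_k=(k-1)!\,|H|^k.
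\end{equation}
For every $\ell$, this product is the conformal transform of $(-\D)^\ell$ on $\R^k$.

These objects are derived from the formally minimal extension $Y$ of $\Si$ into hyperbolic space. They are therefore unchanged by the inclusion $\R^n\subset\R^{n+1}$. By Weyl's invariant theory, $Q_k$ is given by one linear combination of complete contractions for all $n$. Finally, by \cite[Remark 4.3]{CGK},
\begin{equation}\label{log}
\int_\Si Q_k=(-1)^{k/2}2^{k-1}(k/2)!\,(k/2-1)!\;\mathcal L,
\end{equation}
where $\mathcal L$ is the coefficient of $\log\frac1\ep$ in the area of $Y\cap\{\rho>\ep\}$. This coefficient does not depend on the smooth defining function $\rho$.

In the rest of this section we work on the unit sphere $S^k$. For a Young diagram $\sigma$ with $r<k/2$ rows, let $W_\sigma$ be the corresponding irreducible bundle of trace-free tangential tensors.

Suppose that $r+1<k/2$. Under $SO(k+1)$, the sections of $W_\sigma$ decompose without multiplicity. The highest weights $\tau$ which occur are those with
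\[
\tau_1\geq\sigma_1\geq\tau_2\geq\cdots\geq\sigma_r\geq\tau_{r+1}\geq0,\qquad \tau_a=0\text{ for }a>r+1.
\]
We identify a rotation invariant operator with its eigenvalue, a function of $\tau$. Set
\[
t_a=\tau_a+\tfrac{k+1}2-a,\qquad s_a=\sigma_a+\tfrac{k+1}2-a.
\]
Let $I$ be the set of rows to which a box can be added in $\sigma$. Thus $t_a$ is nonconstant exactly when $a\in I$. For $i\in I$, let $\sigma^i$ be the enlarged diagram, and let $G_i$ be $\na$ followed by projection onto $W_{\sigma^i}$. We quote two results.

\begin{proposition}\label{spectrum}\hfill
\begin{enumerate}
\item {\rm(\cite{Br})} $G_i^*G_i$ is a nonzero constant multiple of $\prod_{a\in I}(t_a^2-s_i^2)$.
\item {\rm(\cite{BOO})} Let $\ga\geq1$ be an integer with $r+\ga<k/2$. A differential operator on $W_\sigma$ which is conformally covariant from dimension $k/2-\ga$ to $k/2+\ga$ is a constant multiple of
\[
\mu^\sigma_\ga=\prod_{a\in I}\prod_{j=1}^\ga\big(t_a^2-(j-\tfrac12)^2\big).
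\]
\end{enumerate}
\end{proposition}

Set $\mu_0^\sigma=1$. All factors of $\mu_\ga^\sigma$ are positive, because $t_a\geq\frac{k-1}2-r>\ga-\frac12$.

Call an operator on a tensor bundle over $S^k$ \emph{$\ga$-nonnegative} if it can be written as
\begin{equation}\label{sos}
\sum_{b=0}^\ga(\na^b)^*T_b\na^b
\end{equation}
with equivariant symmetric endomorphisms $T_b\geq0$. Call it \emph{$\ga$-positive} if the $T_b$ can all be chosen positive definite. Let $\cC$ be the Casimir operator of $SO(k+1)$. It commutes with every rotation invariant operator. Moreover $\cC=\na^*\na+\cC_0$, where $\cC_0\geq0$ is the Casimir operator of $SO(k)$ on the fiber.

\begin{lemma}\label{casimir}
$\cC^\ga$ is $\ga$-nonnegative with $T_\ga=1$. Hence a polynomial of degree $\ga$ in $\cC$ with positive coefficients is $\ga$-positive.
\end{lemma}
\begin{proof}
On an irreducible bundle, $\cC_0$ is a constant and $\cC^\ga=\na^*\cC^{\ga-1}\na+\cC_0\cC^{\ga-1}$. Now use induction.
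\end{proof}

\begin{proposition}\label{positive}
Let $\ga\geq1$ and $r+\ga<k/2$. Every operator
\begin{equation}\label{form}
\Big(a_0+\sum_{i\in I}a_iG_i^*G_i\Big)\mu^\sigma_{\ga-1},\qquad a_0>0,\quad a_i>0,
\end{equation}
is $\ga$-positive. The operator $\mu_\ga^\sigma$ has this form.
\end{proposition}
\begin{proof}
For $i\in I$ set
\[
g_i=\prod_{a\in I}(t_a^2-s_i^2)\Big/\prod_{a\in I\setminus\{i\}}(s_a^2-s_i^2).
\]
We have $t_a\geq s_a$ for all $a$, and $t_a<s_i$ for $a>i$. So $g_i\geq0$, and Proposition~\ref{spectrum} shows that $g_i$ is a positive multiple of $G_i^*G_i$. Lagrange interpolation in $y$ at the nodes $s_i^2$ gives
\begin{equation}\label{lagrange}
\prod_{a\in I}(t_a^2-y)=\prod_{a\in I}(s_a^2-y)+\sum_{i\in I}g_i\prod_{a\in I\setminus\{i\}}(s_a^2-y).
\end{equation}
Taking $y=(\ga-\frac12)^2$ shows that $\mu^\sigma_\ga$ has the form \eqref{form}. The coefficient of $y^{|I|-1}$ shows that $\cC-\sum g_i$ is a constant.

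We prove positivity by induction on $\ga$. On their respective sets of weights, $\mu^\sigma_{\ga-1}$ and $\mu^{\sigma^i}_{\ga-1}$ are positive constant multiples of the same function
\[
\prod_{a\leq r+2}\;\prod_{j\leq\ga-1}\big(t_a^2-(j-\tfrac12)^2\big).
\]
Indeed, the additional factors are constant, and they are positive because $\frac{k-3}2-r>\ga-\frac32$. Since $G_i$ commutes with rotations, \eqref{form} equals
\[
a_0\mu^\sigma_{\ga-1}+\sum_i a_i'\,G_i^*\mu^{\sigma^i}_{\ga-1}G_i,\qquad a_i'>0.
\]
The diagram $\sigma^i$ has at most $r+1$ rows. So $\mu^\sigma_{\ga-1}$ and $\mu^{\sigma^i}_{\ga-1}$ are $(\ga-1)$-positive by induction; this is trivial if $\ga=1$. On the other hand, for suitable constants $b_0$ and $b_i$,
\[
(1+\cC)^\ga=b_0(1+\cC)^{\ga-1}+\sum_ib_i\,G_i^*(1+\cC)^{\ga-1}G_i.
\]
Comparing term by term, we see that \eqref{form} minus $\ep(1+\cC)^\ga$ is $\ga$-nonnegative for small $\ep>0$. Lemma~\ref{casimir} completes the proof.
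\end{proof}

\section{Covariant Tensors}\label{tensors}

Fix $2\leq\ell<k/2$, so that $k\geq5$. Let $u$ be a scalar of dimension $k/2-\ell$.

\begin{proposition}\label{primaries}
For $1\leq m\leq j\leq\ell$ there are natural operators $F_{m,j}$ on scalars, of weight $j$ and degree $\geq m$, with the following properties.
\begin{enumerate}
\item $F_{m,j}$ is covariant from dimension $k/2-\ell$ to dimension $k/2-\ell+j$.
\item Its target is a sum of bundles $W_\sigma\otimes E$, where $\sigma$ has at most $j$ rows and $E$ is a bundle of normal tensors.
\item Every natural operator on scalars of weight $j\leq\ell$ and degree $\geq m$ is a sum of terms $H^{\otimes a}*\na^bF_{m,i}$ with $a+b+i=j$.
\end{enumerate}
\end{proposition}

The proof uses the Cartan connection. Write $\fg=\mathfrak{so}(k+1,1)=\fg_{-1}\oplus\fg_0\oplus\fg_1$. Let $\cG\to\Si$ be the fiber product of the Cartan bundle of $(\Si,[h])$ with the orthonormal frame bundle of $N\Si$. The normal Cartan connection and the connection of $N\Si$ are M\"obius invariant. Together they assign a vector field on $\cG$ to each element of $\fg\oplus\mathfrak{so}(n-k)$. Let $X_\alpha$ and $Z_\alpha$ be the fields given by dual bases of $\fg_{-1}$ and $\fg_1$. The following facts are standard; see \cite[\S\S1.5, 1.6, 5.1]{CS}.

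\begin{itemize}
\item The brackets of these fields are those of the Lie algebra, except that $[X_\alpha,X_\beta]$ is a combination of the vertical fields. Its coefficients are the components of the Weyl and Cotton tensors of $h$ and of the curvature of $N\Si$.
\item Tensors of a given dimension are the equivariant functions on $\cG$ annihilated by the $Z_\alpha$.
\item The metric $h$ determines a reduction of $\cG$. With a suitable normalization, $X_\alpha=\na_\alpha+\Pb_{\alpha\beta}Z^\beta$ along it, where $\Pb$ is the Schouten tensor of $h$.
\end{itemize}

By the Gauss and Ricci equations, the Weyl tensor and the normal curvature are quadratic in $\Lo$. The Cotton tensor is a multiple of the divergence of the Weyl tensor. Also
\begin{equation}\label{schouten}
\Pb=\tfrac12|H|^2h+\langle H,\Lo\rangle+\Lo*\Lo.
\end{equation}

Let $\cM^m_j$ be the span of the components of the expressions
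\[
X^{a_1}\Lo\cdots X^{a_s}\Lo\cdot X^bu,\qquad s\geq m,\quad \textstyle\sum(a_i+1)+b=j.
\]
Two expressions are identified if they give the same function on $\cG$ for all $\Si$ and $u$. We call $j$ the \emph{level}. Each $\cM_j^m$ is finite dimensional, and it is zero for $m>j$. The fields $X_\alpha$ raise the level by one and the $Z_\alpha$ lower it by one. Both preserve the filtration by $m$, and $[X_\alpha,X_\beta]$ raises $m$ by two. Hence
\[
M=\bigoplus_jM_j,\qquad M_j=\cM^m_j/\cM^{m+1}_j,
\]
is a $\fg$-module for each $m$.

An element of level $j$ has dimension $k/2-\ell+j$. Its tangential indices lie in a tensor product of $j$ symmetric powers of $\R^k$. So the $O(k)$-types of level $j$ have at most $j$ rows.

\begin{lemma}\label{vanishing}
Let $j\leq\ell$.
\begin{enumerate}
\item $M_j=\sum_\alpha X_\alpha M_{j-1}+\{v\in M_j:Z_\alpha v=0\text{ for all }\alpha\}$.
\item If $\phi_\alpha\in M_{j-1}$ satisfy $Z_\alpha\phi_\beta=Z_\beta\phi_\alpha$, then $\phi_\alpha=Z_\alpha v$ for some $v\in M_j$.
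\end{enumerate}
\end{lemma}
\begin{proof}
A vector of level $j$ and type $\sigma$ which is annihilated by $\fg_1$ has infinitesimal character
\[
\chi(j,\sigma)=\big(\ell-j,\ \sigma_1+\tfrac k2-1,\ \sigma_2+\tfrac k2-2,\ \dots,\ \sigma_{\lfloor k/2\rfloor}+\tfrac k2-\lfloor\tfrac k2\rfloor\big),
\]
up to permutations and signs. We claim that $\chi(j,\sigma)$ determines $j$ among pairs for which $j\leq\ell$ and $\sigma$ has $r\leq j$ rows. If $k$ is odd, then $\ell-j$ is the only integral entry. If $k$ is even, the entries after the first are distinct and include $0,1,\dots,k/2-r-1$. Since $\ell-j\leq k/2-r-1$, the number $\ell-j$ is then the only repeated entry. This proves the claim.

The center of the enveloping algebra preserves each $M_j$. So, after complexifying, we may assume that $M$ has a single generalized infinitesimal character $\chi$. Let $j_0$ be its lowest level. We may assume that $j_0\leq\ell$. Then $\fg_1$ annihilates $M_{j_0}$, and $\chi=\chi(j_0,\sigma)$ for some $\sigma$.

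Let $j_0<j\leq\ell$, and form the quotient of $M$ by the submodule generated by the levels below $j$. If this quotient were nonzero in level $j$, then $\chi=\chi(j,\sigma')$ for some $\sigma'$, contrary to the claim. This proves (1).

Statement (2) says that $H^1(\fg_1,M)$ vanishes in level $j$. It is trivial unless $j>j_0$. A type $\sigma'$ occurring there lies in $\R^k\otimes M_{j-1}$, so it has at most $j$ rows. The Casselman--Osborne theorem \cite{CO}, \cite[Chapter IV]{KV} states that the center acts on $H^*(\fg_1,M)$ through the Harish-Chandra homomorphism to the center for $\fg_0$. It gives $\chi=\chi(j,\sigma')$, again contrary to the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{primaries}]
Let $\cV^m_j\subset\cM^m_j$ be the subspace annihilated by all $Z_\alpha$. Evaluation of its elements defines a covariant operator $F_{m,j}$, with values in the bundle associated to the dual of $\cV^m_j$. By \eqref{schouten}, $F_{m,j}$ is natural of weight $j$ and degree $\geq m$. This proves (1) and (2).

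Suppose that $v\in\cM^m_j$ and that $Z_\alpha v\in\cM_{j-1}^{m'}$ for some $m'>m$. The $Z_\alpha$ commute. So Lemma~\ref{vanishing}(2) gives $v'\in\cM^{m'}_j$ with $Z_\alpha(v-v')\in\cM^{m'+1}_{j-1}$. After finitely many such steps, $v$ has been changed by an element of $\cM_j^{m+1}$ into an element of $\cV^m_j$. Lemma~\ref{vanishing}(1) therefore gives
\[
\cM^m_j=\textstyle\sum_\alpha X_\alpha\cM^m_{j-1}+\cV^m_j+\cM^{m+1}_j.
\]
Since $\cV^{m+1}_j\subset\cV^m_j$, it follows by iteration that $\cM^m_j$ is spanned by the components of the $X^{j-i}F_{m,i}u$.

Now restrict to the reduction determined by $h$. The span of the $H^{\otimes a}\cM^m_i$ is closed under multiplication by $\Lo$. By \eqref{codazzi} and \eqref{schouten}, it is also closed under $\na$. So by Lemma~\ref{words}, every natural operator of weight $j$ and degree $\geq m$ is a sum of terms $H^{\otimes a}*X^bF_{m,i}$.

By the same two equations, $X^bF_{m,i}$ is a sum of terms $H^{\otimes a}*\na^{b-a}F_{m,i}$ and an operator of degree $\geq m+1$. As $F_{m+1,i}$ is a linear image of $F_{m,i}$, statement (3) follows by downward induction on $m$.
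\end{proof}

\section{Energies of Tensors}\label{energies}

We next construct analogs of the extrinsic GJMS operators acting on tensors.

\begin{proposition}\label{residue}
On every tensor bundle and for every integer $\ga\geq0$, there is a natural, formally self-adjoint operator $A_\ga$ of weight $2\ga$ with the following properties.
\begin{enumerate}
\item It is covariant from dimension $k/2-\ga$ to $k/2+\ga$.
\item $A_\ga'=\frac12A_{\ga-1}$, where $A_{-1}=0$.
\item Suppose the bundle is $W_\sigma\otimes E$, where $E$ consists of normal tensors and $\sigma$ has $r<k/2-\ga$ rows. On the unit sphere, in a parallel frame of $E$, the operator $A_\ga$ is a positive multiple of $\mu^\sigma_\ga\otimes1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Regard a section $F$ as a function with values in a tensor power of $\R^n$, and let $\pi_x$ be the orthogonal projection onto the fiber at $x$. Let $\mathsf R_v$ be the reflection in $v^\perp$, acting on tensors. For $\operatorname{Re}z<0$ set
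\[
J_zF(x)=\pi_x\int|x-y|^{-k-2z}\,\mathsf R_{x-y}F(y)\,dy,
\]
integrating over a small embedded neighborhood of $x$ in $\Si$. A different neighborhood changes this by an entire function of $z$.

Write $\Si$ as a graph over its tangent plane at $x$, and use polar coordinates $(t,\theta)$ in that plane. Then $(y-x)/t$ is smooth and nonzero. So
\[
J_zF(x)=\int_0^\ep t^{-1-2z}g(t,z)\,dt,
\]
where $g$ is smooth in $t$ and entire in $z$. The symmetry $(t,\theta)\mapsto(-t,-\theta)$ shows that $g$ is even in $t$. Hence $J_z$ continues meromorphically, with at most simple poles at $z=0,1,2,\dots$. Define
\[
A_\ga=2(-1)^{\ga+1}\operatorname{Res}_{z=\ga}J_z.
\]
Thus $(-1)^\ga A_\ga F(x)$ is the coefficient of $t^{2\ga}$ in $g(t,\ga)$. This is an equivariant polynomial in the Taylor coefficients of the graph and of $F$. So $A_\ga$ is natural, and by scaling it has weight $2\ga$. It is formally self-adjoint because the kernel is symmetric.

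A M\"obius transformation $\Phi$ with differential $e^\omega O$ satisfies
\[
|\Phi x-\Phi y|^2=e^{\omega(x)+\omega(y)}|x-y|^2,\qquad
\mathsf R_{\Phi x-\Phi y}=O(x)\,\mathsf R_{x-y}\,O(y)^{-1}.
\]
So $J_z$ is covariant from dimension $k/2-z$ to $k/2+z$, modulo entire functions. Taking residues gives (1). Multiplying the kernel by $|x-y|^2$ gives $J_z'=-\frac12J_{z-1}$, and this yields (2).

On a round sphere, $\mathsf R_{x-y}$ maps $T_y\Si$ to $T_x\Si$ and acts on normal vectors by parallel transport. So by Proposition~\ref{spectrum}, or by Schur's lemma if $\ga=0$, the operator $A_\ga$ is a real multiple of $\mu_\ga^\sigma\otimes1$. Its principal symbol is
\[
\frac1{(2\ga)!}\int_{S^{k-1}}(\theta\cdot\xi)^{2\ga}\,\mathsf R_\theta\,d\theta.
\]
Choose an orthonormal tangent frame $f_\alpha$ and set $\zeta_a=(f_{2a-1}+\sqrt{-1}f_{2a})/\sqrt2$. A highest weight vector $v$ of $W_\sigma$ is the tensor product of the forms $\zeta_1\wedge\cdots\wedge\zeta_c$, one for each column of $\sigma$, where $c$ is the length of the column. For the Hermitian inner product,
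\[
\langle\mathsf R_\theta v,v\rangle=|v|^2\prod_{\text{columns}}\big(1-\theta_1^2-\cdots-\theta_{2c}^2\big).
\]
This is positive almost everywhere, because $2c<k$. Hence the multiple is positive.
\end{proof}

The next lemma is the commutator inequality for these energies on the sphere. Recall that $p=2k/(k-2\ell)$.

\begin{lemma}\label{hardy}
Suppose that $\sigma$ has $r$ rows, that $r+\ga\leq\ell<k/2$, and that $\ga<\ell$. On the unit sphere, the operators $A_\ga$ and $(p-2)A_\ga-A_\ga'$ on $W_\sigma\otimes E$ are $\ga$-positive.
\end{lemma}
\begin{proof}
The case $\ga=0$ is clear, so let $\ga\geq1$. By Propositions~\ref{positive} and~\ref{residue}, $A_\ga$ has the form \eqref{form}. The same is true of $B=(p-2)A_\ga-\frac12A_{\ga-1}$, except that we must still verify that $a_0>0$.

The $G_i$ vanish on sections $F$ of highest weight $\tau=\sigma$. So it suffices to show that $\int\langle F,BF\rangle>0$ for such $F\neq0$. By \eqref{commutator},
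\[
\int\langle F,BF\rangle=(p-1)\int\langle F,A_\ga F\rangle-\sum_i\int\langle x^iF,A_\ga x^iF\rangle.
\]
The components of $x^iF$ have highest weight $\sigma$ or $\sigma^a$ with $a\in I$. Since $s_a+\frac12\geq\frac k2-r$,
\[
1\leq\frac{\mu^\sigma_\ga(\sigma^a)}{\mu^\sigma_\ga(\sigma)}
=\frac{s_a+\frac12+\ga}{s_a+\frac12-\ga}
\leq\frac{\frac k2-r+\ga}{\frac k2-r-\ga}
<\frac{\frac k2+\ell}{\frac k2-\ell}=p-1.
\]
The result follows, because $\sum_i|x^iF|^2=|F|^2$.
\end{proof}

\section{The Sharp Sobolev Inequality}\label{sobolevsection}

For $\ell=1$, Theorem~\ref{sobolev} holds with $R_2=0$ by \cite{CM}. We therefore assume that $\ell\geq2$. We apply the preceding constructions in $\R^{n+1}$, where an inversion carries $\R^n$ into the unit sphere $S^n$.

Define the M\"obius invariant quadratic forms
\[
\cE_0(u)=\int_\Si uP_{2\ell}u,\qquad
\cE_{m,j}(u)=\int_\Si\langle F_{m,j}u,A_{\ell-j}F_{m,j}u\rangle,
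\]
with $A_{\ell-j}$ acting separately on each summand $W_\sigma\otimes E$. For positive constants $K_{m,j}$ to be chosen, set
\[
R_{2\ell}=\sum_{1\leq m\leq j\leq\ell}K_{m,j}\,F_{m,j}^*A_{\ell-j}F_{m,j},\qquad
\cE=\cE_0+\sum K_{m,j}\cE_{m,j}.
\]
The operator $R_{2\ell}$ is covariant and has weight $2\ell$ and degree $\geq2$. So Theorem~\ref{sobolev}(1) holds for any choice of the constants.

Suppose now that $\Si$ lies in $S^n$. We continue to use the Euclidean mean curvature vector, and write $\kappa=|H|$. Then $\kappa\geq1$, with equality everywhere exactly when $\Si$ is minimal in $S^n$. For any quadratic form $\mathcal F$, set
\[
\mathcal F^\sharp(u)=(p-1)\mathcal F(u)-\sum_i\mathcal F(x^iu).
\]

\begin{proposition}\label{key}
The constants $K_{m,j}$ can be chosen, depending only on $k$, $n$ and $\ell$, so that for all $\Si$ immersed in $S^n$ and all $u\in C_c^\infty(\Si)$,
\begin{equation}\label{keyineq}
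\cE^\sharp(u)\geq c\int_\Si\big(|\na u|^2+(\kappa^2-1)u^2+|\Lo|^2u^2\big).
\end{equation}
\end{proposition}

Here and in the next two lemmas, $c$ and $C$ denote positive constants depending only on $k$, $n$ and $\ell$. For a tensor $G$ set
\[
\|G\|_\ga^2=\sum_{|w|\leq\ga}\int\kappa^{2(\ga-|w|)}|wG|^2.
\]
Since $\kappa\geq1$, Lemma~\ref{words} gives
\begin{equation}\label{bounded}
\Big|\int\langle G_1,A_\ga G_2\rangle\Big|\leq C\|G_1\|_\ga\|G_2\|_\ga.
\end{equation}
By \eqref{coordinates}, multiplication by $x^i$ or $e_i$ is bounded for $\|\cdot\|_\ga$.

For $m\geq1$, let $\cN_m$ be the part of the sum $\|u\|_\ell^2$ coming from words with at least $m$ letters $\Lo$. Thus $\cN_{\ell+1}=0$. Also set
\[
\cN_0=\sum_{b=1}^\ell\int\kappa^{2(\ell-b)}|\na^bu|^2,\qquad
\cN_{m,j}=\sum_{b=0}^{\ell-j}\int\kappa^{2(\ell-j-b)}|\na^bF_{m,j}u|^2.
\]
Proposition~\ref{primaries}(3) and Lemma~\ref{words}(1) give
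\begin{equation}\label{norms}
\cN_m\leq C\sum_j\cN_{m,j},\qquad
\|F_{m,j}u\|^2_{\ell-j}\leq\cN_{m,j}+C\cN_{m+1}.
\end{equation}
If $D$ is natural of weight $j-1$ and degree $\geq m$, they also give
\begin{equation}\label{lower}
\|Du\|^2_{\ell-j}\leq C\sum_{i<j}\cN_{m,i}+C\cN_{m+1}.
\end{equation}
To see this, write $D$ as a sum of terms $H^{\otimes a}*\na^bF_{m,i}$ with $i<j$, and apply a word. A letter $\Lo$, or a derivative falling on $H$, produces an operator of degree $\geq m+1$. The remaining terms are controlled by the $\cN_{m,i}$.

\begin{lemma}\label{base}
$\cE_0^\sharp(u)\geq c\,\cN_0+c\int(\kappa^2-1)u^2-C\cN_1$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{residue} to scalars. It shows that on round spheres, $P_{2\ell}'$ is a constant multiple of $P_{2\ell-2}$. On the unit sphere, the eigenvalue of $P_{2\ell}$ on linear functions is $p-1$ times its eigenvalue on constants. Applying \eqref{commutator} to the function $1$, we find that the multiple is $(p-2)c_\ell$. So on round spheres of every radius,
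\[
(p-2)P_{2\ell}-P_{2\ell}'=(p-2)\big(-\D+c_\ell(\kappa^2-1)\big)\prod_{j<\ell}(-\D+c_j\kappa^2).
\]

All the $c_j$ here are positive. Expand the product, and use Lemma~\ref{casimir} and scaling to write each power of $-\D$ in the form \eqref{sos}. Include the factors $\kappa^2$ and $\kappa^2-1$ in the coefficients $T_b$. The resulting expression defines an operator on every $\Si$. When $\kappa\geq1$, its quadratic form is at least $c\,\cN_0+c\int(\kappa^2-1)u^2$.

By Lemma~\ref{umbilic}, this operator differs from $(p-2)P_{2\ell}-P_{2\ell}'$ by operators of degree $\geq1$ and of weights $2\ell$ and $2\ell-2$. Apply Lemma~\ref{words}(2) to them. If one of the two words is empty, the other is the single letter $\Lo$, and the term vanishes because $\Lo$ is trace-free. Every other term is bounded by $C(\cN_0+\cN_1)^{1/2}\cN_1^{1/2}$. The lemma now follows from \eqref{commutator} and Young's inequality.
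\end{proof}

\begin{lemma}\label{step}
$\cE_{m,j}^\sharp(u)\geq c\,\cN_{m,j}-C\sum_{i<j}\cN_{m,i}-C\cN_{m+1}$.
\end{lemma}
\begin{proof}
Set $\ga=\ell-j$ and $G=F_{m,j}u$. By \eqref{coordinates},
\[
F_{m,j}(x^iu)=x^iG+U^i,\qquad U^i=e_i*Du,
\]
where $D$ is natural of weight $j-1$ and degree $\geq m$. Hence
\begin{multline*}
\cE_{m,j}^\sharp(u)=\int\big\langle G,\big((p-2)A_\ga-\tfrac12A_{\ga-1}\big)G\big\rangle\\
-\sum_i\int\big(2\langle x^iG,A_\ga U^i\rangle+\langle U^i,A_\ga U^i\rangle\big).
\end{multline*}

Lemma~\ref{hardy} applies, by Proposition~\ref{primaries}(2). On the unit sphere, write $(p-2)A_\ga-\frac12A_{\ga-1}$ and $\frac12A_{\ga-1}$ in the form \eqref{sos}, with coefficients $T_b>0$ and $\widetilde T_b\geq0$ respectively, where $\widetilde T_\ga=0$. By scaling and Lemma~\ref{umbilic}, on every $\Si$ we have
\[
(p-2)A_\ga-\tfrac12A_{\ga-1}\equiv\sum_{b=0}^\ga(\na^b)^*\kappa^{2(\ga-b)}\big(T_b+(1-\kappa^{-2})\widetilde T_b\big)\na^b
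\]
modulo operators of degree $\geq1$ and weight at most $2\ga$.

The right-hand side contributes at least $c\,\cN_{m,j}$. By Lemma~\ref{words}(2), the error contributes at most $C\|G\|_\ga\cN_{m+1}^{1/2}$. By \eqref{bounded}, the terms involving $U^i$ contribute at most $C(\|G\|_\ga+\|Du\|_\ga)\|Du\|_\ga$. Now use \eqref{norms}, \eqref{lower} and Young's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
List the pairs $(m,j)$ by increasing $m$, and for each $m$ by decreasing $j$. By \eqref{norms}, the negative terms in Lemma~\ref{step} are controlled by the $\cN_{m',j'}$ which come later in the list than $(m,j)$. The negative term in Lemma~\ref{base} is controlled by the $\cN_{1,j}$. Choose the $K_{m,j}$ in the order of the list, each sufficiently large in terms of its predecessors. Then
\[
\cE^\sharp(u)\geq c\,\cN_0+c\int(\kappa^2-1)u^2+\cN_1,
\]
which implies \eqref{keyineq}.
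\end{proof}

\begin{proof}[Proof of Theorem~\ref{sobolev}]
We follow the scheme of \cite{FL,CM}. By covariance we may assume that $\Si$ lies in $S^n$. Let $\Omega=\Si$ if $\Si$ is closed. Otherwise let $\Omega$ be a smooth connected precompact domain containing the support of the given function. Let $S$ be the constant in \eqref{main}, and set
\[
\Lambda=\inf\{\cE(u):u\in H_0^\ell(\Omega),\ \|u\|_{L^p}=1\}.
\]

\emph{Step 1: if $\Lambda<S$, the infimum is attained.} The leading term of $\cP_{2\ell}$ is $(-\D)^\ell$. So the Euclidean inequality \cite{Li} and a partition of unity give, for each $\ep>0$,
\[
(S-\ep)\|v\|_{L^p}^2\leq\cE(v)+C_{\ep,\Omega}\|v\|_{H^{\ell-1}}^2,\qquad v\in H_0^\ell(\Omega);
\]
see \cite{Ma}. By G\aa rding's inequality, $\Lambda$ is finite and a minimizing sequence is bounded in $H^\ell_0$. Let $u$ be a weak limit, and set $t=\int|u|^p$. The Rellich theorem and the Brezis--Lieb lemma \cite{BL} give
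\[
\Lambda\geq\cE(u)+S(1-t)^{2/p}\geq\Lambda t^{2/p}+S(1-t)^{2/p}.
\]
If $\Lambda<S$, this forces $t=1$, and $u$ is a minimizer.

\emph{Step 2: minimizers are standard.} Let $u$ be any minimizer. The measure $|u|^p\,dv_h$ pushes forward to a measure on $S^n$ without atoms. So after a M\"obius transformation of $S^n$, which does not change $\Lambda$, we may assume that $\int x^i|u|^p=0$ for all $i$; see \cite{LY}. Then
\[
\|(1+sx^i)u\|_{L^p}^2=1+(p-1)s^2\int(x^i)^2|u|^p+O(s^3).
\]
Minimality therefore gives
\[
\cE(x^iu)\geq(p-1)\Lambda\int(x^i)^2|u|^p.
\]
Summing over $i$, we obtain $\cE^\sharp(u)\leq0$.

Inequality \eqref{keyineq} extends to $H_0^\ell(\Omega)$ by density. It shows that $u$ is a nonzero constant, so that $\Omega=\Si$ is closed. It also shows that $\kappa=1$ and $\Lo=0$. Thus $\Si$ is a great sphere, $R_{2\ell}=0$, and \eqref{factor} gives $\Lambda=S$.

The two steps together show that $\Lambda\geq S$, which is (2). If equality holds in \eqref{main} for some $u\neq0$, then Step 2 applies to a multiple of $u$. Conversely, equality holds for round metrics on a round sphere, by \eqref{factor} and covariance. This proves (3).
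\end{proof}

\begin{remark}
The only properties of $P_{2\ell}$ used above are naturality, formal self-adjointness, covariance and \eqref{factor}. So Theorem~\ref{sobolev} also holds, with a different $R_{2\ell}$, if $P_{2\ell}$ is replaced by the intrinsic GJMS operator of $h$.
\end{remark}

\section{The Total $Q$-Curvature}\label{qsection}

For $k=2$, Theorem~\ref{willmore} follows from \cite{LY}. So let $k\geq4$ be even, let $\Si$ be closed and connected, and set
\[
q=\tfrac k2-1,\qquad a_k=\tfrac12(k-1)!\,|S^k|,
\]
\[
\cN=\sum_{b=0}^q\int|H|^{2(q-b)}|\na^b\Lo|^2,\qquad I_b=\int|\na^b\Lo|^{k/(b+1)}.
\]
In this section, natural scalars are linear combinations of complete contractions with coefficients independent of $n$. Each factor in a contraction has a single normal index. So a contraction is bounded by the product of the norms of its factors, up to a constant depending only on $k$. Accordingly, the constants below do not depend on $n$.

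Call the integral of a natural scalar of weight $k$ and degree $\geq3$ \emph{negligible}.

\begin{lemma}\label{cubic}
For every $\ep>0$, a negligible integral is bounded in absolute value by $\ep\cN+C_\ep I_0$. The same bound holds for $I_b$ if $b<q$.
\end{lemma}
\begin{proof}
Set $f_b=\|\na^b\Lo\|_{L^{k/(b+1)}}$. Hamilton's inequality \cite[\S12]{Ha} states that on a closed $k$-manifold,
\[
\|\na T\|_{L^{2r}}^2\leq(2r-2+k)\|\na^2T\|_{L^{r_1}}\|T\|_{L^{r_2}},\qquad \tfrac1{r_1}+\tfrac1{r_2}=\tfrac1r\leq1.
\]
Its proof by integration by parts applies to tensors with values in $N\Si$. It gives $f_b^2\leq Cf_{b-1}f_{b+1}$ for $0<b<q$. Hence $f_b\leq Cf_0^{1-b/q}f_q^{b/q}$, and Young's inequality gives
\begin{equation}\label{interpolation}
I_b\leq\ep I_q+C_\ep I_0,\qquad b<q.
\end{equation}
Since $I_q\leq\cN$, this proves the second statement.

By Lemma~\ref{words}(2) with $F=G=1$, it remains to estimate monomials
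\[
\mathsf m=|H|^a\prod_{i=1}^s|\na^{b_i}\Lo|,\qquad s\geq3,\quad b_i\leq q,\quad a+\textstyle\sum(b_i+1)=k.
\]
Let $\nu_b=|\na^b\Lo|^{1/(b+1)}$ and $\nu=\max_{b\leq q}\nu_b$, and take $\ep<1$. Where $\nu\leq\ep|H|$, we keep two of the factors and estimate the others, obtaining
\[
\mathsf m\leq\ep\sum_b|H|^{2(q-b)}|\na^b\Lo|^2.
\]
Where $\nu>\ep|H|$, we use that some $b_i$ is less than $q$. This gives
\[
\mathsf m\leq C_\ep\,\nu^{k-1}\max_{b<q}\nu_b\leq\ep\nu_q^k+C_\ep'\sum_{b<q}\nu_b^k.
\]
Integrate, and apply \eqref{interpolation} with a sufficiently small constant.
\end{proof}

\begin{lemma}\label{quadratic}
Let $\mathcal I$ be a natural scalar of weight $k$. Suppose that $\int\mathcal I=O(t^3)$ along every smooth deformation $\Si_t$ of the unit sphere, in every codimension. Then $\int\mathcal I$ is negligible.
\end{lemma}
\begin{proof}
The part of $\mathcal I$ which does not contain $\Lo$ is a multiple of $|H|^k$. It vanishes, by the case $t=0$. A term $H^{\otimes a}*\na^b\Lo$ vanishes if $b=0$, and otherwise has degree $\geq2$ after an integration by parts.

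It remains to treat the terms of degree two. Modulo negligible integrals, we may regard $H$ as parallel in them, and commute derivatives as on a sphere of curvature $|H|^2$ with flat normal bundle. Move all derivatives onto one of the two factors $\Lo$. By \eqref{codazzi}, this factor is then a combination of the $\D^b\Lo$ and the $\D^b(\na^2H)_0$, where the subscript denotes the trace-free part. Simons' identity reads
\[
\D\Lo=k(\na^2H)_0+k|H|^2\Lo
\]
modulo terms of degree $\geq2$. Using it to eliminate $(\na^2H)_0$, we find that
\[
\int\mathcal I\equiv\int\big\langle\Lo,\varphi_1\Lo\big\rangle+\int\big\langle\langle H,\Lo\rangle,\varphi_2\langle H,\Lo\rangle\big\rangle,
\]
where $\varphi_1$ and $\varphi_2$ are homogeneous polynomials in $\D$ and $|H|^2$.

A deformation of the unit sphere with normal velocity $\psi$ has $\Lo=t(\na^2\psi)_0+O(t^2)$. Let $\psi$ be a spherical harmonic of degree at least two times a parallel normal field. Then $(\na^2\psi)_0$ is a nonzero eigentensor of $\D$, and infinitely many eigenvalues arise in this way. Taking the normal field orthogonal to $H$ gives $\varphi_1=0$. Taking it to be $H$ then gives $\varphi_2=0$.
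\end{proof}

We use the Gauss--Bonnet formula in the form given by Chern and Lashof \cite{CL}. Let $\mathbb E$ denote the expectation over a standard Gaussian normal vector $y$, and write $L_y=\langle L,y\rangle$. By the area formula, $(2\pi)^{-k/2}\,\mathbb E|\det L_y|$ is the expected density of critical points of a Gaussian random height function. Counting them with signs gives
\begin{equation}\label{gb}
\chi(\Si)=\int\cK,\qquad \cK=(2\pi)^{-k/2}\,\mathbb E\det L_y.
\end{equation}
The polynomial $\cK$ equals $2|H|^k/|S^k|$ plus terms with at least two factors $\Lo$.

\begin{proposition}\label{qlower}
$\int Q_k\geq a_k\chi(\Si)+c\,\cN-CI_0$.
\end{proposition}
\begin{proof}
We first compute the second variation of $\int Q_k$ at a round sphere. Realize the sphere as $\R^k\cup\{\infty\}$, and deform it to the graph of $t\psi$, where $\psi\in C_c^\infty(\R^k,\R^{n-k})$. In the half-space model with height $\rho$, the extension $Y$ is the graph of $tv(x,\rho)+O(t^3)$. To the order needed, $v=\sum_{j\leq k/2}v_j\rho^{2j}$ solves the equation
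\[
\mathcal Dv:=v_{\rho\rho}-(k+1)\rho^{-1}v_\rho+\D v=O(\rho^k),\qquad v_0=\psi.
\]
This gives $2j(k+2-2j)v_j=\D v_{j-1}$. Hence
\[
\mathcal Dv=\rho^k\D v_{k/2}=\frac{\rho^k\,\D^{k/2+1}\psi}{2^k\,(k/2)!^2}.
\]

The area element of $Y$ is $\rho^{-k-1}\big(1+\frac12t^2|dv|^2+O(t^4)\big)\,dx\,d\rho$. Integrate the $t^2$ term by parts. The boundary terms contain no logarithm, so the logarithmic term comes from $-\frac12t^2\int\rho^{-k-1}\langle v,\mathcal Dv\rangle$. By \eqref{log},
\[
\int Q_k=2a_k+\frac{t^2}{2k}\int_{\R^k}\big\langle\psi,(-\D)^{k/2+1}\psi\big\rangle+O(t^3).
\]

A normal velocity has dimension $-1$. So on the unit sphere, $(-\D)^{k/2+1}$ is replaced by the product in \eqref{factor} with $\ell=k/2+1$. By locality, the resulting formula holds for all $\psi$. The last two factors of the product are $-\D$ and $-\D-k$, and
\[
\int|(\na^2\psi)_0|^2=\frac{k-1}k\int\big\langle\psi,\D(\D+k)\psi\big\rangle.
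\]
Therefore the coefficient of $t^2$ in $\int Q_k$ is
\[
\frac1{2(k-1)}\int_{S^k}\Big\langle(\na^2\psi)_0,\prod_{j=1}^q(\cC+c_j)\,(\na^2\psi)_0\Big\rangle.
\]

By Lemma~\ref{casimir}, the operator $\frac1{2(k-1)}\prod_{j\leq q}(\cC+c_j)$ has the form \eqref{sos}, with $T_b>0$ acting on the tangential indices. Lemma~\ref{quadratic} now shows that
\[
\int\Big(Q_k-a_k\cK-\sum_{b=0}^q|H|^{2(q-b)}\big\langle T_b\na^b\Lo,\na^b\Lo\big\rangle\Big)
\]
is negligible. The proposition follows from \eqref{gb} and Lemma~\ref{cubic}.
\end{proof}

The use of $\Lo$ to count saddle points in the next lemma goes back to Shiohama and Xu \cite{SX}.

\begin{lemma}\label{multiplicity}
If some point has $\mu$ preimages, then $\chi(\Si)+CI_0\geq2\mu$.
\end{lemma}
\begin{proof}
Let $\cK_+$ be the contribution to $\cK$ of those $y$ for which $L_y$ is definite. It is a continuous function of $L$, and it is nonnegative because $k$ is even. If $L_y$ is not definite, then $|\langle H,y\rangle|\leq|\langle\Lo,y\rangle|$, and so $|\det L_y|\leq2^k|\langle\Lo,y\rangle|^k$. Hence
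\[
\chi(\Si)+CI_0\geq\int\cK_+.
\]
The left-hand side is M\"obius invariant.

Dilate $\Si$ about the given point by factors tending to infinity. Then $\mu$ disjoint open subsets of $\Si$ converge, smoothly on compact sets, to planes. Invert in a fixed point which lies on none of these planes and on none of the dilated submanifolds. Each of the $\mu$ subsets now converges to a punctured round sphere, on which $\int\cK_+=2$. So the lower limit of $\int\cK_+$ along this sequence is at least $2\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{willmore}]
Let $C_1$ be the constant in Lemma~\ref{multiplicity}. By Proposition~\ref{qlower}, for all sufficiently large $\beta$,
\begin{equation}\label{final}
\cW_\beta(\Si)\geq a_k\big(\chi(\Si)+C_1I_0\big)+c(\cN+I_0).
\end{equation}
Lemma~\ref{multiplicity} now gives the inequality in (1). A closed connected umbilic submanifold is a round sphere, so the remaining assertions of (1) follow.

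By \eqref{gb} and Young's inequality,
\[
\int|H|^k\leq\tfrac12|S^k|\,\chi(\Si)+C(\cN+I_0).
\]
The first term on the right-hand side of \eqref{final} is positive and at least $a_k\chi(\Si)$. So $\cW_\beta$ controls $\int|H|^k$. It also controls every $I_b$ with $b\leq q$, by Lemma~\ref{cubic}. Since $|\na^bL|\leq C|\na^b\Lo|$ for $b\geq1$ by \eqref{codazzi}, this proves the lower bound in (2).

For the upper bound, use Lemma~\ref{words}(2) to write $\int Q_k$ in terms of the $\na^bL$ with $b\leq q$, and apply Young's inequality.
\end{proof}

\end{document}
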